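\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bs}{\boldsymbol}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{On the solvability of $k$-$\omega$ turbulence models\\ with cross diffusion:\\
global weak solutions for Wilcox's model\\ and ill-posedness of Menter's SST model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
We study the two standard $k$-$\omega$ models of engineering practice, Wilcox's model of 2006 and Menter's shear stress transport (SST) model. Both are taken in three dimensions and with their published constants and limiters.

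For Wilcox's model with periodic boundary conditions we construct global weak solutions for large data. The functions $k$ and $\omega$ stay positive, and all equations hold in the sense of distributions without defect measures. The main tool is the Lyapunov functional $\int\omega^{25}k^{-13}$.

For the SST model even local solvability fails. Its blending function makes the system backward parabolic in some directions on an open set of states, which we describe by a sharp inequality for the angle between $\nabla k$ and $\nabla\omega$. For every integer $m\ge2$ there are data of class $C^{2m-2}$, with $k,\omega>0$, that admit no local solution of class $C^m$.}

\section{Introduction}\label{s1}

In 2006, D.\,C. Wilcox gave his two-equation model of turbulence its present form, see \cite{Wil}. For an incompressible fluid it reads
\begin{subequations}\label{W}
\begin{align}
\partial_t\bs u+(\bs u\cdot\nabla)\bs u+\nabla p&=\diver(2\nu\bs D+\bs\tau),\qquad \diver\bs u=0,\label{Wu}\\
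\partial_tk+\bs u\cdot\nabla k&=\diver(A\nabla k)+k(P-\beta^*\omega),\label{Wk}\\
\partial_t\omega+\bs u\cdot\nabla\omega&=\diver(B\nabla\omega)+\omega(\alpha P-\beta\omega)+h.\label{Wo}
\end{align}
\end{subequations}
The unknowns are the mean velocity $\bs u$, the pressure $p$ (which absorbs $\frac23k$), the turbulent kinetic energy $k>0$, and the specific dissipation rate $\omega>0$. The constant $\nu>0$ is the molecular viscosity, $\bs D=\bs D(\bs u)$ is the symmetric part of $\nabla\bs u$, and
\begin{equation}\label{coef}
\begin{gathered}
A=\nu+\sigma^*\frac k\omega,\qquad B=\nu+\sigma\frac k\omega,\qquad
h=\frac{\sigma_d}{\omega}(\nabla k\cdot\nabla\omega)^+,\\
\bs\tau=\bs\tau(k,\omega,\bs D)=\frac{2k\bs D}{\max\{\omega,L|\bs D|\}},\qquad P=\frac{\bs\tau:\bs D}{k}.
\end{gathered}
\end{equation}
The term $h$ is called \emph{cross diffusion}, and the maximum is the \emph{stress limiter}. The closure constants are
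\begin{equation}\label{const}
\alpha=\tfrac{13}{25},\quad \beta^*=\tfrac9{100},\quad\sigma^*=\tfrac35,\quad\sigma=\tfrac12,\quad\sigma_d=\tfrac18,\quad L=\tfrac78\sqrt{2/\beta^*}.
\end{equation}
Finally, if $\bs R$ is the skew part of $\nabla\bs u$, then
\[
\beta=\beta_0\frac{1+85\chi_\omega}{1+100\chi_\omega},\qquad
\chi_\omega=\frac{|\operatorname{tr}(\bs R^2\bs D)|}{(\beta^*\omega)^3},\qquad\beta_0=0.0708 .
\]
We only use that $\beta$ is continuous in $(\omega,\nabla\bs u)$ and that $\alpha\beta^*<0.85\,\beta_0\le\beta\le\beta_0$.

The SST model of F.\,R. Menter \cite{Men,MKL} interpolates between a $k$-$\omega$ model near walls and a $k$-$\eps$ model away from them. With $d(x)$ the distance to the wall, it reads
\begin{subequations}\label{S}
\begin{align}
\partial_t\bs u+(\bs u\cdot\nabla)\bs u+\nabla p&=\diver\big(2(\nu+\nu_t)\bs D\big),\qquad\diver\bs u=0,\\
\partial_tk+\bs u\cdot\nabla k&=\diver\big((\nu+\sigma_k\nu_t)\nabla k\big)+P_k-\beta^*k\omega,\\
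\partial_t\omega+\bs u\cdot\nabla\omega&=\diver\big((\nu+\sigma_\omega\nu_t)\nabla\omega\big)+P_\omega-\tilde\beta\omega^2
+2(1{-}F_1)\sigma_2\frac{\nabla k\cdot\nabla\omega}{\omega}.
\end{align}
\end{subequations}
Here $\sigma_2=0.856$, $a_1=0.31$, and
\begin{subequations}\label{blend}
\begin{gather}
\sigma_k=1-0.15F_1,\qquad\sigma_\omega=0.856-0.356F_1,\qquad
\nu_t=\frac{a_1k}{\max\{a_1\omega,\Gamma F_2\}},\\
F_1=\tanh(\zeta_1^4),\qquad
\zeta_1=\min\Big\{\max\Big\{\frac{\sqrt k}{\beta^*\omega d},\frac{500\nu}{\omega d^2}\Big\},\frac{4\sigma_2k}{C_Dd^2}\Big\},\label{F1}\\
C_D=\max\Big\{2\sigma_2\frac{\nabla k\cdot\nabla\omega}{\omega},\,c_0\Big\},\label{CD}\\
F_2=\tanh(\zeta_2^2),\qquad\zeta_2=\max\Big\{\frac{2\sqrt k}{\beta^*\omega d},\frac{500\nu}{\omega d^2}\Big\}.
\end{gather}
\end{subequations}
The version of 1994 has $\Gamma=|\curl\bs u|$ and $c_0=10^{-20}$. The version of 2003 has $\Gamma=\sqrt2|\bs D|$ and $c_0=10^{-10}$. The production $P_k$ is $2\nu_t|\bs D|^2$, possibly capped by a multiple of $k\omega$. The production $P_\omega$ is $2\gamma|\bs D|^2$ or $\gamma P_k/\nu_t$, and $\gamma,\tilde\beta$ are affine functions of $F_1$. Unless a version is named, our statements hold for all these variants.

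The analysis of two-equation models has concentrated on Kolmogorov's system of 1942. Global weak solutions for it were obtained by Bul\'\i\v cek and M\'alek \cite{BM} and by Mielke and Naumann \cite{MN}. In both works the equation for $k$ holds only up to a non-negative measure, and in \cite{BM} it is supplemented by a balance of total energy. Local strong solutions are constructed in \cite{KK,CFS}. Kolmogorov's equation for $\omega$ has neither production nor cross diffusion, so $\omega$ is bounded by the maximum principle. As is stressed in \cite{BM}, the absence of a source sets this system apart from the other two-equation models. For the time-dependent $k$-$\eps$ model we refer to the local result \cite{YQ}, the small-data result \cite{BGuo}, and the monograph \cite{MP}.

We are not aware of a large-data existence theorem for \eqref{W}, nor of any result on the solvability of \eqref{S}. The present paper treats both questions, and the answers are opposite.
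\begin{itemize}
\item[$1^\circ$] System \eqref{W} has global weak solutions for large data (Theorem \ref{thW}). In place of an upper bound for $\omega$ we use that $\int\omega^{25}k^{-13}$ does not increase. This holds in spite of the cross diffusion and of $\sigma\ne\sigma^*$, and it depends on the numerical values \eqref{const}. Products of powers of the two scalars are used as unknowns in \cite{MP}, and integrals of such quotients are a known tool for activator-inhibitor systems \cite{MT}.

\item[$2^\circ$] No defect measure occurs. The functional forces the diffusivity $k/\omega$ to grow at least like $k^{12/25}$ in an integral sense. This gives $k\in L^{21/10}$. Because $21/10>2$, the stress limiter then makes the production uniformly integrable.

\item[$3^\circ$] System \eqref{S} is not parabolic (Proposition \ref{prSym}). In the blending region an angle of $68^\circ$ between $\nabla k$ and $\nabla\omega$ can suffice to produce a negative diffusivity. The version of 1994 has a second instability, which occurs close to simple shear flow when $\nu_t\gg\nu$. The role of linearized dissipation in the well-posedness of learned closures is discussed in \cite{ZK}.

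\item[$4^\circ$] At every unstable state, local existence for \eqref{S} fails, even if one allows the loss of almost half of the derivatives (Theorem \ref{thS}). M\'etivier \cite{Met} proved a statement of this type for non-hyperbolic systems of first order. For our second-order system with a pressure we give a direct proof by asymptotic solutions, in the tradition of Lax \cite{Lax}.
\end{itemize}

\section{The Lyapunov functional and the principal symbol}\label{s2}

This section contains the two computations in which the closure constants matter. Throughout the paper we write
\[
X=\nabla\log k,\qquad Y=\nabla\log\omega .
\]

\subsection{Wilcox's model}

Let $\Omega$ be a flat three-dimensional torus and $Q=\Omega\times{]0,T[}$.

\begin{lemma}\label{lemF}
Let $k,\omega\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$ lie between two positive constants. Suppose that they solve \eqref{Wk}, \eqref{Wo}, where $\bs u$ is any bounded solenoidal field, $P$ and $\beta\ge\alpha\beta^*$ are any bounded functions, and $h$ is any bounded function with $h\le\sigma_d(\nabla k\cdot\nabla\omega)^+/\omega$. Then $t\mapsto\int_\Omega\omega^{25}k^{-13}$ is non-increasing.
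\end{lemma}

\begin{proof}
Put $F=\omega^{25}k^{-13}$ and test the two equations with $-13F/k$ and $25F/\omega$. The convective terms integrate to zero. Since $25\alpha=13$, the terms containing $P$ cancel. The two sinks contribute $-25(\beta-\alpha\beta^*)\omega F\le0$. Moreover,
\[
25Fh/\omega\le\tfrac{25}8\,\tfrac k\omega\, F|X||Y| .
\]
The diffusion terms give
\[
-\int_\Omega F\Big(A\big(182|X|^2-325X\cdot Y\big)+B\big(600|Y|^2-325X\cdot Y\big)\Big).
\]
Hence $\frac{\mathrm d}{\mathrm dt}\int_\Omega F\le-\int_\Omega F\,(\nu\mathcal Q_0+\frac k\omega\mathcal Q_1)$, where
\begin{align*}
\mathcal Q_0&=182|X|^2-650|X||Y|+600|Y|^2,\\
\mathcal Q_1&=109.2|X|^2-360.625|X||Y|+300|Y|^2 .
\end{align*}
Both forms are non-negative, because
\[
4\cdot182\cdot600=436800>650^2,\qquad 4\cdot109.2\cdot300=131040>361^2 .\qedhere
\]
\end{proof}

\begin{remark}\upshape
For $F=(\omega/k^\alpha)^q$ with $q>1$, the form corresponding to $\mathcal Q_1$ is positive definite if and only if
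\[
4\sigma\sigma^*\alpha(\alpha q+1)(q-1)>\big((\sigma+\sigma^*)\alpha q+\sigma_d\big)^2 .
\]
For the values \eqref{const} this is true for $5\le q\le53$ and false for $q\ge54$. So one cannot let $q\to\infty$ to obtain a pointwise bound.
\end{remark}

\subsection{The SST model}

With $U=(\bs u,k,\omega)\in\R^5$, system \eqref{S} has the form
\begin{equation}\label{abs}
\partial_tU-\sum_{i=1}^3\partial_i\mathcal A_i(x,U,\nabla U)+(\nabla p,0,0)=\mathcal A_0(x,U,\nabla U),\qquad\diver\bs u=0 .
\end{equation}
A \emph{state} is a value of $(x,U,\nabla U)$ with $k,\omega>0$ and $\operatorname{tr}\nabla\bs u=0$. It is \emph{regular} if $\mathcal A_0,\dots,\mathcal A_3$ are $C^\infty$ near it. This holds whenever $d$ is smooth and positive near $x$ and there is no tie in any maximum or minimum. At a regular state we define
\[
M(\xi)=\sum_{i,j=1}^3\frac{\partial\mathcal A_i}{\partial(\partial_jU)}\,\xi_i\xi_j ,\qquad \xi\in\R^3\setminus\{0\},
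\]
and denote by $\Pi(\xi)$ the orthogonal projection of $\R^5$ onto $\xi^\perp\times\R^2$. A regular state is \emph{unstable} if $\Pi M\Pi(\xi)$ has an eigenvalue with negative real part for some $\xi$.

The viscosity $\nu_t$ does not depend on $\nabla k$ or $\nabla\omega$. Therefore $M$ is block triangular, with a velocity block $M_u$ and a $2\times2$ block $M_s$ for the scalars. Each block can cause instability on its own.

We say that a state lies in the \emph{blending region} if \eqref{CD} selects its first entry and the minimum in \eqref{F1} selects its last entry, both strictly. There
\[
F_1=\tanh(s^{-4}),\qquad\text{where } s=\tfrac12d^2\,X\cdot Y>0 .
\]

\begin{proposition}[Loss of parabolicity]\label{prSym}
{\upshape(A)} Consider a regular state in the blending region, and let $\vartheta\in[0,\pi/2[$ be the angle between $\nabla k$ and $\nabla\omega$. Put
\[
g=\frac{4s^{-4}}{\cosh^2(s^{-4})}\Big(\frac{0.15\,\nu_t}{\nu+\sigma_k\nu_t}+\frac{0.356\,\nu_t}{\nu+\sigma_\omega\nu_t}\Big).
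\]
Then $M_s(\xi)$ has an eigenvalue with negative real part for some $\xi$ if and only if
\begin{equation}\label{crit}
\frac1{\cos\vartheta}>1+\frac2g .
\end{equation}
{\upshape(B)} In the version of 1994, a regular state with a planar velocity gradient is unstable if
\[
F_2|\curl\bs u|>a_1\omega\qquad\text{and}\qquad\sqrt2\,|\bs D|>(1+\nu/\nu_t)\,|\curl\bs u| .
\]
\end{proposition}

\begin{proof}
Let $|\xi|=1$.

(A) Regard $a=\nu+\sigma_k\nu_t$ and $b=\nu+\sigma_\omega\nu_t$ as functions of $s$. Then $a',b'>0$ and $g=s(a'/a+b'/b)$. After conjugation with $\operatorname{diag}(k,\omega)$, the block $M_s$ becomes
\[
\begin{pmatrix}a+a'z&\frac12d^2a'(X\cdot\xi)^2\\[1mm]\frac12d^2b'(Y\cdot\xi)^2&b+b'z\end{pmatrix},
\qquad z=\tfrac12d^2(X\cdot\xi)(Y\cdot\xi).
\]
Its determinant is $ab\,(1+gz/s)$. If this is negative, there is a negative eigenvalue. Otherwise both diagonal entries are positive, and both eigenvalues have non-negative real part. The least eigenvalue of $\frac12(X\otimes Y+Y\otimes X)$ is $\frac12(X\cdot Y-|X||Y|)$. Hence $\min_\xi z=\frac s2(1-1/\cos\vartheta)$, which gives \eqref{crit}.

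(B) With $\bs c=\curl\bs u$ we have $\nu_t=a_1k/(F_2|\bs c|)$. For $\bs v\perp\xi$ this yields
\[
M_u(\xi)\bs v=(\nu+\nu_t)\bs v-2\nu_t\frac{(\bs c\times\xi)\cdot\bs v}{|\bs c|^2}\,\bs D\xi .
\]
So the projected block has the eigenvalue $\nu+\nu_t-2\nu_t|\bs c|^{-2}(\bs c\times\xi)\cdot\bs D\xi$. In the planar case we may assume $\bs c=|\bs c|\bs e_3$ and $\bs D=\operatorname{diag}(\ell,-\ell,0)$ with $2\ell=\sqrt2|\bs D|$. For $\xi=(1,-1,0)/\sqrt2$ the eigenvalue equals $\nu+\nu_t(1-2\ell/|\bs c|)<0$.
\end{proof}

\begin{remark}\label{remEx}\upshape
Unstable states exist for every $\nu>0$ and for all values of $(x,U,\nabla\bs u)$ at which $d$ is smooth and positive and no tie occurs. One takes $s$ large enough to be in the blending region, and then $\vartheta$ close to $\pi/2$. Extreme values are not needed. At a state in the blending region with $s=1$ and $\nu_t\ge100\nu$ we have $g>1.28$, so \eqref{crit} holds for $68^\circ\le\vartheta<90^\circ$.
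\end{remark}

\section{Notions of solution}\label{s3}

We abbreviate $L^q(0,T;V(\Omega))$ by $L^q(V)$.

\begin{definition}\label{defW}
A triple $\{\bs u,k,\omega\}$ on $\Omega\times{]0,\infty[}$ is a \emph{weak solution of \eqref{W}} with data $\{\bs u_0,k_0,\omega_0\}$ if the following conditions hold.
\begin{itemize}
\item[(i)] We have $k,\omega>0$ a.e., $\diver\bs u=0$, and, for every $T$,
\[
\bs u\in L^\infty(L^2)\cap L^2(H^1),\qquad k,\omega\in L^\infty(L^1)\cap L^1(W^{1,1}).
\]
Each of $\bs\tau$, $k\bs u$, $\omega\bs u$, $A\nabla k$, $B\nabla\omega$, $kP$, $k\omega$, $\omega P$, $\omega^2$ and $h$ lies in $L^1(Q)$.
\item[(ii)] For all $\bs v,\varphi\in C_c^\infty(\Omega\times[0,\infty[)$ with $\diver\bs v=0$,
\begin{align*}
\iint\big(-\bs u\cdot\partial_t\bs v+(2\nu\bs D+\bs\tau-\bs u\otimes\bs u):\nabla\bs v\big)&=\int_\Omega\bs u_0\cdot\bs v(0),\\
\iint\big(-k\,\partial_t\varphi+(A\nabla k-k\bs u)\cdot\nabla\varphi-k(P-\beta^*\omega)\varphi\big)&=\int_\Omega k_0\varphi(0),\\
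\iint\big(-\omega\,\partial_t\varphi+(B\nabla\omega-\omega\bs u)\cdot\nabla\varphi-(\alpha\omega P-\beta\omega^2+h)\varphi\big)&=\int_\Omega\omega_0\varphi(0).
\end{align*}
\item[(iii)] For a.a.\ $t>0$,
\begin{equation}\label{energy}
\tfrac12\|\bs u(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega\big(2\nu|\bs D|^2+\bs\tau:\bs D\big)\le\tfrac12\|\bs u_0\|_{L^2}^2 .
\end{equation}
\end{itemize}
\end{definition}

Our result for \eqref{S} is local, so it applies to every domain and every choice of boundary conditions.

\begin{definition}\label{defS}
Let $m>1$ be real and $\rho=|x-x_0|+\sqrt t$. A \emph{local solution of \eqref{S} of order $m$ at $x_0$} with datum $U_0$ is a function $U$ on some cylinder $B_r(x_0)\times[0,r^2[$ with the following properties.
\begin{itemize}
\item[(i)] $U$ and $\nabla U$ are continuous, $k,\omega>0$, and $U(\cdot,0)=U_0$.
\item[(ii)] System \eqref{abs} holds in distributions, for test functions with solenoidal velocity part.
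\item[(iii)] There is a polynomial $\overline U(x,t)$ with $|U-\overline U|+\rho\,|\nabla(U-\overline U)|\le C\rho^m$.
\end{itemize}
\end{definition}

By Taylor's formula, (iii) holds if $m$ is an integer and $U$ is $C^m$ up to $t=0$. It also holds for $U$ in the parabolic H\"older class $C^{m,m/2}$.

\section{An existence theorem and a non-existence theorem}\label{s4}

For Wilcox's model we assume that there are positive constants $k_*,\omega_*,\omega^*$ with
\begin{equation}\label{data}
\bs u_0\in L^2(\Omega),\quad\diver\bs u_0=0,\qquad k_0\in L^1(\Omega),\quad k_0\ge k_*,\qquad\omega_*\le\omega_0\le\omega^* .
\end{equation}

\begin{theorem}[Global existence for Wilcox's model]\label{thW}
Let $\nu>0$ and assume \eqref{data}. Then \eqref{W} has a weak solution on $\Omega\times{]0,\infty[}$. It satisfies $k\in L^{21/10}(Q)$ and $\omega\in L^3(Q)$ for every $T$. Moreover, almost everywhere,
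\begin{equation}\label{bounds}
\omega(x,t)\ge\underline\omega(t):=\frac{\omega_*}{1+\beta_0\omega_*t},\qquad
\int_\Omega\frac{\omega(t)^{25}}{k(t)^{13}}\le\int_\Omega\frac{\omega_0^{25}}{k_0^{13}} .
\end{equation}
\end{theorem}

\begin{theorem}[Non-existence for the SST model]\label{thS}
Let $m>1$, and let $\mu\in{]1,2m-1[}$ not be an integer. Let $U_0$ be of class $C^\mu$ near $x_0$, with solenoidal velocity part and an unstable state at $x_0$. Then there is $Z\in C^\mu(\R^3;\R^5)$ with the following properties.
\begin{itemize}
\item[(a)] $Z$ is supported in any prescribed neighborhood of $x_0$, its velocity part is solenoidal, and $Z(x_0)=0$, $\nabla Z(x_0)=0$.
\item[(b)] For at most one $\eps\in\R$ does \eqref{S} have a local solution of order $m$ at $x_0$ with datum $U_0+\eps Z$.
\end{itemize}
\end{theorem}

Thus the data without a solution are dense in the open set of $C^\mu$ data that are unstable at $x_0$. Taking $\mu=2m-\frac32$ and using Remark \ref{remEx}, we obtain the following.

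\begin{corollary}
For every $\nu>0$ and every integer $m\ge2$ there are data of class $C^{2m-2}$, with $k_0,\omega_0>0$, for which \eqref{S} has no $C^m$ solution on any time interval $[0,T]$. In particular, no fixed loss of derivatives gives local existence for all $m$.
\end{corollary}

\begin{remark}\upshape
Theorem \ref{thW} says nothing about uniqueness or about solid walls. Theorem \ref{thS} does not provide $C^\infty$ data without a solution, and it does not exclude weak solutions of \eqref{S} with discontinuous gradients.
\end{remark}

\section{Proof of the existence theorem}\label{s5}

We use two properties of the stress. Since $\bs\tau/(2k)$ is the projection of $\bs D/\omega$ onto the ball of radius $1/L$,
\begin{equation}\label{tau}
\bs D\mapsto\bs\tau(k,\omega,\bs D)\ \text{ is monotone},\qquad|\bs\tau|\le2k/L .
\end{equation}
In particular $0\le P\le2|\bs D|/L$.

\subsection{Approximate solutions}

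Let $\varrho_n$ be a standard mollifier in $x$ of radius $1/n$. For integers $n\ge k_*$ we modify \eqref{W} as follows. In all three equations the transporting velocity is replaced by $\bs w=\varrho_n*\bs u$. Further, $P$, $h$ and $k_0$ are replaced by
\[
P_n=\min\{P,n\},\qquad h_n=\frac h{(1+|\nabla k|/n)(1+|\nabla\omega|/n)},\qquad k_{0,n}=\min\{k_0,n\}.
\]

\begin{proposition}\label{prApp}
The modified problem has a solution $\{\bs u_n,k_n,\omega_n\}$ on $\Omega\times{]0,n[}$. It lies in $L^2(H^1)$, with time derivative in the dual space (of solenoidal fields in the case of $\bs u_n$). The functions $k_n,\omega_n$ lie between positive constants depending on $n$, and $\omega_n\ge\underline\omega$.
\end{proposition}

The proof is given in Appendix \ref{sA}. From now on $T$ is arbitrary and $n\ge T$. Constants $C$ may depend on $T$ and the data, but not on $n$. Subsequences are chosen diagonally for $T\in\mathbb N$ and are not relabeled.

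\subsection{A priori estimates}

In this subsection we omit the index $n$ on the unknowns.

\begin{proposition}\label{prEst}
The following sequences are bounded:
\begin{subequations}
\begin{align}
&\bs u\ \text{ in }L^\infty(L^2)\cap L^2(H^1),\qquad k,\ \omega\ \text{ in }L^\infty(L^1),\label{e1}\\
&k,\ \bs\tau\ \text{ in }L^{21/10}(Q),\qquad\omega\ \text{ in }L^3(Q),\label{e2}\\
&A\nabla k,\ B\nabla\omega,\ k\bs w,\ \omega\bs w,\ kP,\ k\omega,\ \omega P,\ \omega^2\ \text{ in }L^{84/83}(Q).\label{e3}
\end{align}
\end{subequations}
For every $\theta\in{]0,1[}$ we have
\begin{equation}\label{e4}
\int_Q\big(Ak^\theta|X|^2+B\omega^\theta|Y|^2\big)\le C_\theta .
\end{equation}
Finally, for every measurable $E\subset Q$,
\begin{equation}\label{e5}
\int_Eh_n\le C\Big(\int_EAk^{39/50}|X|^2\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1: Energy and Lyapunov functional.} Testing the momentum equation with $\bs u$ gives \eqref{energy} with equality. Since $kP_n\le\bs\tau:\bs D$, integration of the $k$-equation bounds $k$ in $L^\infty(L^1)$ and $k\omega$ in $L^1(Q)$. Put
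\[
G=\omega\,k^{-13/25}.
\]
The forms $\mathcal Q_0,\mathcal Q_1$ in the proof of Lemma \ref{lemF} are positive definite. That proof therefore gives
\begin{equation}\label{eG}
\sup_t\int_\Omega G^{25}+\int_QB\,G^{25}|Y|^2\le C .
\end{equation}
By Young's inequality $\omega\le G^{25/12}+k$, which completes \eqref{e1}.

\underline{Step 2: Gradient of $k$.} We use concave powers, as in \cite{BG} and \cite{MN}:
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega k^\theta=\theta(1-\theta)\int_\Omega Ak^\theta|X|^2+\theta\int_\Omega k^\theta(P_n-\beta^*\omega).
\]
Here $P_n\ge0$, $k^\theta\le1+k$ and $k^\theta\omega\le\omega+k\omega$. So Step 1 yields the first half of \eqref{e4}.

\underline{Step 3: Higher integrability.} Let $\theta=149/150$ and $z=k^{(\theta+12/25)/2}$. Since $k^{12/25}=Gk/\omega$, we have $|\nabla z|^2\le CG\,Ak^\theta|X|^2$. H\"older's inequality, \eqref{eG} and Step 2 bound $\nabla z$ in $L^2(L^{25/13})$. Also $z\le1+k$. By Sobolev's inequality, $z$ is bounded in $L^2(L^{75/14})$. Hence
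\[
\int_Qk^{21/10}=\int_Qz^2k^{47/75}\le\int_0^T\|z\|_{L^{75/14}}^2\|k\|_{L^1}^{47/75}\le C .
\]
Moreover, $\omega^3=G^3k^{39/25}\le G^{25}+k^{39/22}$. With \eqref{tau} this proves \eqref{e2}.

\underline{Step 4: Gradient of $\omega$, fluxes and sources.} We repeat Step 2 for $\omega^\theta$. The terms with $P_n$ and $h_n$ have the favorable sign, and $\int_Q\omega^{1+\theta}\le C$. This completes \eqref{e4}.

Because $\omega\ge\underline\omega(T)$, we have
\begin{equation}\label{AB}
\nu\le B\le A\le C(1+k).
\end{equation}
Now write
\[
|A\nabla k|^2=Ak^{19/20}|X|^2\cdot Ak^{21/20},\qquad|B\nabla\omega|^2=B\omega^{1/2}|Y|^2\cdot B\omega^{3/2}.
\]
The first factors are bounded in $L^1(Q)$. The second ones are at most $C(1+k^{41/20})$ and $C(\omega^{3/2}+k\omega^{1/2})$, so they are bounded in $L^{42/41}(Q)$. This gives the first two bounds in \eqref{e3}. The others follow from H\"older's inequality, as $P$ is bounded in $L^2(Q)$ and $\bs w$ in $L^{10/3}(Q)$. The worst product is $kP$, which is bounded in $L^{42/41}(Q)$.

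\underline{Step 5: Cross diffusion.} We have $h_n\le\sigma_dk|X||Y|$, and therefore
\[
h_n^2\le C\,Ak^{39/50}|X|^2\cdot B\,\omega^2k^{-39/50}|Y|^2 .
\]
By Young's inequality,
\[
\omega^2k^{-39/50}=G^{3/2}\omega^{1/2}\le G^{25}+\omega^{25/47}.
\]
Thus \eqref{eG} and \eqref{e4} bound the second factor in $L^1(Q)$, and \eqref{e5} follows.
\end{proof}

\subsection{Convergent subsequences}

By Proposition \ref{prEst}, $k_n$ and $\omega_n$ are bounded in $L^{84/83}(W^{1,84/83})$. Their time derivatives are bounded in $L^1(W^{-1,84/83})$. The derivative $\partial_t\bs u_n$ is bounded in $L^{4/3}$ with values in the dual of the solenoidal $H^1$ fields. The Aubin--Lions--Simon lemma \cite[Cor.\,4]{Sim} gives a subsequence with
\[
\bs u_n,\bs w_n\to\bs u\ \text{ in }L^2(Q),\qquad k_n\to k,\quad\omega_n\to\omega\ \text{ in }L^1(Q),
\]
and almost everywhere. The gradients converge weakly in $L^2(Q)$ and $L^{84/83}(Q)$, respectively. Lemma \ref{lemF} and Fatou's lemma give \eqref{bounds}. In particular $k>0$ a.e.

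The nonlinearities also depend on the three gradients, which we treat in turn. The first lemma uses a splitting of the velocity as in \cite{LM}.

\begin{lemma}\label{lemU}
$\nabla\bs u_n\to\nabla\bs u$ in $L^q(Q)$ for all $q<2$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Helmholtz projection. We write $\bs u_n=\bs v_n+\bs z_n$, where
\begin{align*}
(\partial_t-\nu\Delta)\bs v_n&=\mathbb P\diver\bs\tau_n,&\bs v_n(0)&=0,\\
(\partial_t-\nu\Delta)\bs z_n&=-\mathbb P(\bs w_n\cdot\nabla)\bs u_n,&\bs z_n(0)&=\bs u_0 .
\end{align*}
We may assume $\bs\tau_n\rightharpoonup\overline{\bs\tau}$ in $L^{21/10}(Q)$. Then $\bs v_n\rightharpoonup\bs v$ in $L^2(H^1)$, where $\bs v$ solves the first problem with $\overline{\bs\tau}$. Hence $\bs z_n\rightharpoonup\bs z:=\bs u-\bs v$ in $L^2(H^1)$.

The convective term is bounded in $L^{5/4}(Q)$. By maximal regularity for the heat equation, $\bs z_n-e^{\nu t\Delta}\bs u_0$ is bounded in $L^{5/4}(W^{2,5/4})\cap W^{1,5/4}(L^{5/4})$. So $\nabla\bs z_n\to\nabla\bs z$ in $L^{5/4}(Q)$, and by interpolation in $L^q(Q)$ for all $q<2$.

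Put $\bs\tau_n^*=\bs\tau(k_n,\omega_n,\bs D(\bs u))$. This sequence is bounded in $L^{21/10}(Q)$ and converges a.e., hence in $L^2(Q)$. The energy identity for $\bs v_n-\bs v$ gives
\begin{align*}
\nu\int_Q|\nabla(\bs v_n-\bs v)|^2\le{}&-\int_Q(\bs\tau_n-\bs\tau_n^*):\bs D(\bs u_n-\bs u)+\int_Q(\bs\tau_n-\bs\tau_n^*):\bs D(\bs z_n-\bs z)\\
&-\int_Q(\bs\tau_n^*-\overline{\bs\tau}):\bs D(\bs v_n-\bs v).
\end{align*}
The first term on the right is non-positive by \eqref{tau}. The second tends to zero, since the exponent conjugate to $21/10$ is less than $2$. The third pairs a strongly convergent sequence with a weakly null one. Thus $\nabla\bs v_n\to\nabla\bs v$ in $L^2(Q)$.
\end{proof}

We may now assume $\nabla\bs u_n\to\nabla\bs u$ a.e. By \eqref{e2}, \eqref{e3} and Vitali's theorem, the following limits hold in $L^1(Q)$:
\begin{equation}\label{src}
\begin{gathered}
\bs\tau_n\to\bs\tau,\qquad f_n:=k_n(P_n-\beta^*\omega_n)\to f:=k(P-\beta^*\omega),\\
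\omega_n(\alpha P_n-\beta_n\omega_n)\to\omega(\alpha P-\beta\omega).
\end{gathered}
\end{equation}
The next lemma is a form of the strong convergence of truncations for equations with $L^1$ data, cf.\ \cite{BlM}.

\begin{lemma}\label{lemK}
$\nabla k_n\to\nabla k$ in measure. For every $K$, the sequence $1_{\{k_n\le K\}}|\nabla k_n|^2$ is uniformly integrable on $Q$. The sequence $h_n$ is uniformly integrable on $Q$.
\end{lemma}

\begin{proof}
Choose a smooth convex function $\Psi$ with $\Psi''\ge1$ on $[0,K]$ and $\Psi=0$ on $[K+1,\infty[$. Put $\zeta=T-t$. Testing with $\zeta\Psi'(k_n)$ gives
\begin{equation}\label{ren}
\int_Q\zeta\Psi''(k_n)A_n|\nabla k_n|^2=T\int_\Omega\Psi(k_{0,n})+\int_Q\big(\zeta\Psi'(k_n)f_n-\Psi(k_n)\big).
\end{equation}

\underline{Step 1: The limit satisfies \eqref{ren}.} For $M>K+1$ let $H$ be smooth and concave, with $H(s)=s$ on $[0,M]$ and $H'=0$ on $[2M,\infty[$. By \eqref{e4}, $z_n=H(k_n)$ converges weakly in $L^2(H^1)$ to $z=H(k)$. It solves
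\[
\partial_tz_n-\diver(A_n\nabla z_n-z_n\bs w_n)=H'(k_n)f_n+m_n,\qquad m_n=-H''(k_n)A_n|\nabla k_n|^2\ge0 .
\]
Testing the $k$-equation with $1-H'(k_n)$ shows that
\[
\int_Qm_n\le\delta_M:=\int_{\{k_0>M\}}k_0+\sup_n\int_{\{k_n>M\}}|f_n| ,
\]
and $\delta_M\to0$ as $M\to\infty$ by \eqref{e1} and \eqref{e3}.

Let a superscript $\eps$ denote mollification in $x$. We mollify the equation for $z_n$ and test with $\zeta\Psi'(z_n^\eps)$:
\begin{align*}
&\int_Q\zeta\Psi''(z_n^\eps)\nabla z_n^\eps\cdot(A_n\nabla z_n-z_n\bs w_n)^\eps\\
&\qquad=T\int_\Omega\Psi(z_n^\eps(0))+\int_Q\big(\zeta\Psi'(z_n^\eps)(H'(k_n)f_n)^\eps-\Psi(z_n^\eps)\big)+O(\delta_M).
\end{align*}
The constant in $O(\delta_M)$ is $T\sup_{s\ge0}|\Psi'(s)|$. By \eqref{AB}, $A_n$ is uniformly bounded where $\nabla z_n\ne0$, so $A_n\nabla z_n\rightharpoonup A\nabla z$ in $L^2(Q)$. For fixed $\eps$, the functions $z_n^\eps$ and $\nabla z_n^\eps$ converge boundedly a.e. We can therefore let $n\to\infty$, and then $\eps\to0$.

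In the limit the convective term $\int_Q\zeta\Psi''(z)z\nabla z\cdot\bs u$ vanishes, as $\diver\bs u=0$. The other integrands vanish unless $k<M$, and there $z=k$. Letting $M\to\infty$ gives \eqref{ren} for $k$, $A$, $f$ and $k_0$.

\underline{Step 2: Strong convergence.} The right-hand side of \eqref{ren} converges by \eqref{src}. By Step 1, the fields $(\zeta\Psi''(k_n)A_n)^{1/2}\nabla k_n$ converge weakly in $L^2(Q)$ together with their norms. Hence they converge strongly. Since $K$ and $T$ are arbitrary, the first two claims follow.

\underline{Step 3: Cross diffusion.} We apply \eqref{e4} with $\theta=\frac{39}{50}\pm\frac1{10}$. It shows that the integral of $A_nk_n^{39/50}|X_n|^2$ over $\{k_n\notin[1/K,K]\}$ is at most $CK^{-1/10}$. On the complement this function is at most $C_K|\nabla k_n|^2$. So it is uniformly integrable, and by \eqref{e5} the same is true of $h_n$.
\end{proof}

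For $\omega$ we adapt the argument of Boccardo and Murat \cite{BoM}. It has to be localized in both scalars, because $B$ is unbounded.

\begin{lemma}\label{lemO}
$\nabla\omega_n\to\nabla\omega$ in measure.
\end{lemma}

\begin{proof}
Take $\Theta\in C_c^\infty({]0,\infty[}^2)$ with $\Theta(k,\omega)=\omega$ on $[1/K,K]^2$. By \eqref{e4}, $z_n=\Theta(k_n,\omega_n)$ converges weakly in $L^2(H^1)$ to $z=\Theta(k,\omega)$. The chain rule gives
\[
\partial_tz_n-\diver(b_n\nabla z_n)=\diver E_n+g_n,\qquad E_n=(A_n-B_n)\,\partial_k\Theta\,\nabla k_n-z_n\bs w_n .
\]
Here $b_n=\min\{B_n,C_\Theta\}\ge\nu$, where $C_\Theta$ bounds $B$ on the support of $\Theta$. The function $g_n$ collects the sources and the terms with second derivatives of $\Theta$. It is bounded in $L^1(Q)$ by Proposition \ref{prEst}. By Lemma \ref{lemK}, $E_n$ converges in $L^2(Q)$.

Let $\phi(s)=\delta\tanh(s/\delta)$ with $\delta>0$. We test the difference of the equations for $z_n$ and $z_j$ with $\phi(z_n-z_j)$, which is justified by mollification in $x$. This gives
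\[
\int_Q\phi'(z_n-z_j)(b_n\nabla z_n-b_j\nabla z_j)\cdot\nabla(z_n-z_j)\le C\delta+C\|E_n-E_j\|_{L^2(Q)} .
\]
Let $j\to\infty$. The weights converge boundedly a.e., and the term quadratic in $\nabla z_j$ is weakly lower semicontinuous. So the inequality holds with $z_j,b_j,E_j$ replaced by their limits $z,b,E$. Since $(b_n-b)\nabla z\to0$ in $L^2(Q)$, we find
\[
\limsup_{n\to\infty}\ \nu\int_Q\phi'(z_n-z)|\nabla(z_n-z)|^2\le C\delta .
\]
For fixed $\delta$ we have $\phi'(z_n-z)\to1$ a.e. Hence $\limsup_n|\{|\nabla(z_n-z)|>\lambda\}|\le C\delta/\lambda^2$ for all $\lambda>0$. Thus $\nabla z_n\to\nabla z$ in measure. At almost every point with $(k,\omega)\in{]1/K,K[}^2$ we have $\nabla z_n=\nabla\omega_n$ for large $n$. Letting $K\to\infty$ proves the lemma.
\end{proof}

\subsection{Passage to the limit}

Lemmas \ref{lemK} and \ref{lemO} and Vitali's theorem give $h_n\to h$ in $L^1(Q)$. All fluxes in \eqref{e3} converge in measure, and hence in $L^1(Q)$. Also $\bs u_n\otimes\bs w_n\to\bs u\otimes\bs u$ in $L^1(Q)$. Together with \eqref{src}, this allows us to pass to the limit in every term of the three weak equations. Inequality \eqref{energy} and the stated integrability follow from Fatou's lemma. Theorem \ref{thW} is proved.\qed

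\section{Proof of the non-existence theorem}\label{s6}

We take $x_0=0$ and test a supposed solution with approximate solutions of the adjoint linearized system. At an unstable state these can be chosen to decay forward in time. The resulting identity is then a condition on the initial datum alone.

\subsection{Decaying solutions of the adjoint system}

Let $N(\xi)=\Pi M^\top\Pi(\xi)$, evaluated at the state of $U_0$ at $0$. Choose a unit vector $\xi_0$ such that $N(\xi_0)$ has an eigenvalue with negative real part. There are $\kappa>0$ and a closed ball $\mathcal K$ about $\xi_0$, of radius less than $1/4$, with the following property. For $\xi\in\mathcal K$ the line $\{\operatorname{Re}z=-\kappa\}$ contains no eigenvalue of $N(\xi)$, and at least one eigenvalue lies to its left.

Let $S(\xi)$ be the spectral projection for the eigenvalues on the left. It is real and smooth, it commutes with $\Pi$, and its range lies in that of $\Pi$. By Cauchy's formula there is $\kappa'<\kappa$ such that, for $s\ge0$,
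\begin{equation}\label{dich}
e^{sN}S=O(e^{-\kappa s}),\qquad e^{-sN}(I-S)=O(e^{\kappa's}).
\end{equation}
The same bounds hold for all derivatives.

Let $\mathcal S$ be the class of functions $\Phi(y,s)$ on $\R^3\times[0,\infty[$ whose transform $\widehat\Phi(\xi,s)=\int e^{-i\xi\cdot y}\Phi\,\mathrm dy$ is smooth and vanishes for $\xi\notin\mathcal K$, and for which each derivative of $\widehat\Phi$ is bounded by $e^{-\kappa s}$ times a polynomial in $s$. These functions decay rapidly in $(y,s)$. The class is invariant under differential operators with polynomial coefficients and under Fourier multipliers that are smooth near $\mathcal K$, such as $\Pi$.

Since $0\notin\mathcal K$, all moments of $\Phi\in\mathcal S$ in $y$ vanish. Taylor's formula therefore gives, for compactly supported $V\in C^\mu(\R^3)$ and $\lambda\ge1$,
\begin{equation}\label{mom}
\Big|\int V(x)\cdot\lambda^3\Phi(\lambda x,0)\,\mathrm dx\Big|\le C\lambda^{-\mu}.
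\end{equation}
For smooth $V$ the integral is $O(\lambda^{-\infty})$, that is, smaller than every power of $1/\lambda$. The same holds for the space-time integral of $\lambda^3\Phi(\lambda x,\lambda^2t)$ against a smooth compactly supported function.

If $g\in\mathcal S$ and $\Pi g=g$, the equation
\begin{equation}\label{ode}
(-\partial_s+N)\widehat\Phi=\widehat g
\end{equation}
has a solution $\Phi\in\mathcal S$ with $\Pi\Phi=\Phi$. Indeed, by \eqref{dich} we may take
\[
\widehat\Phi(s)=-\int_0^se^{(s-s')N}S\,\widehat g(s')\,\mathrm ds'+\int_s^\infty e^{(s-s')N}(I-S)\,\widehat g(s')\,\mathrm ds' .
\]

Fix a real unit vector $e$ in the range of $S(\xi_0)$ and $\psi\in C_c^\infty(\mathcal K)$ with $\psi(\xi_0)=1$. Then
\[
\widehat\Phi_0(\xi,s)=\psi(\xi)\,e^{sN(\xi)}S(\xi)\,e
\]
defines $\Phi_0=\Pi\Phi_0\in\mathcal S$, which solves \eqref{ode} with $g=0$. The choice of $\Phi_0$ depends only on the state at $0$.

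\subsection{A necessary condition on the initial datum}

For $V$ continuous near $0$, and a smooth cut-off function $\chi_0$ equal to $1$ near $0$, put
\[
I_\lambda(V)=\int\chi_0(x)V(x)\cdot\lambda^3\Phi_0(\lambda x,0)\,\mathrm dx .
\]
Changing $\chi_0$ changes $I_\lambda(V)$ by $O(\lambda^{-\infty})$.

\begin{proposition}\label{prNec}
Let $m$, $\mu$ and $U_0$ be as in Theorem \ref{thS}. If there is a local solution of order $m$ at $0$ with datum $U_0$, then $\lambda^\mu I_\lambda(U_0)\to0$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
\underline{Step 1: Linearization at the polynomial.} Give $x$ the degree $1$ and $t$ the degree $2$. We may delete from $\overline U$ all monomials of degree at least $m$. The divergence of its velocity part then has degree less than $m-1$ and is $O(\rho^{m-1})$. So it vanishes, and $W=U-\overline U$ has solenoidal velocity part.

We shrink the cylinder so that the states of $U$ and $\overline U$ stay in a compact convex set near which all $\mathcal A_i$ are smooth. Let $\Phi$ be a test function with solenoidal velocity part, which need not vanish at $t=0$. Expanding the $\mathcal A_i$ at $(x,\overline U,\nabla\overline U)$ in the weak form of \eqref{abs}, we get
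\begin{equation}\label{id}
\int\big(U_0-\overline U(\cdot,0)\big)\cdot\Phi(\cdot,0)=\iint\Big(\overline g\cdot\Phi+W\cdot\mathcal L\Phi+R_0\cdot\Phi+\sum_{i=1}^3R_i\cdot\partial_i\Phi\Big).
\end{equation}
Here $\overline g$ is the residual of $\overline U$ in \eqref{abs} without the pressure, and it is smooth. The operator $\mathcal L$ is the formal adjoint of the linearization at $\overline U$. It equals $-\partial_t$ plus a second-order operator in $x$ with smooth coefficients, whose principal symbol at the origin is $M(\xi)^\top$. The remainders satisfy
\begin{equation}\label{rem}
|R_i|\le C\big(|W|^2+|\nabla W|^2\big)\le C\rho^{2m-2},\qquad i=0,\dots,3 .
\end{equation}

\underline{Step 2: Correctors.} Fix an integer $J\ge2m$ and put $(y,s)=(\lambda x,\lambda^2t)$. Taylor expansion of the coefficients gives
\[
\lambda^{-2}\mathcal L=\sum_{j=0}^J\lambda^{-j}\mathcal L_j+\lambda^{-J-1}\mathcal R_\lambda .
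\]
The operator $\mathcal L_0$ acts on Fourier transforms as $-\partial_s+M(\xi)^\top$. For $j\ge1$, $\mathcal L_j$ is a differential operator in $y$ with coefficients polynomial in $(y,s)$. On the rescaled cylinder, the coefficients of $\mathcal R_\lambda$ are bounded by a fixed polynomial in $|y|$ and $s$.

Using \eqref{ode}, we choose $\Phi_j=\Pi\Phi_j\in\mathcal S$ for $j=1,\dots,J$ such that
\[
\Pi\sum_{i=0}^j\mathcal L_i\Phi_{j-i}=0 .
\]
An element of $\mathcal S$ annihilated by $\Pi$ has the form $(\nabla\pi,0,0)$ with $\pi\in\mathcal S$. Therefore
\[
\Phi^\lambda(x,t)=\lambda^3\sum_{j=0}^J\lambda^{-j}\Phi_j(\lambda x,\lambda^2t)
\]
satisfies, on the cylinder,
\begin{equation}\label{wkb}
\mathcal L\Phi^\lambda=(\nabla\pi^\lambda,0,0)+r^\lambda,\qquad\iint|r^\lambda|\le C\lambda^{-J-1}.
\end{equation}
The velocity part of $\Phi^\lambda$ equals $\curl\bs a^\lambda$, where $\bs a^\lambda$ is obtained by applying $\curl(-\Delta)^{-1}$. All of $\Phi^\lambda$, $\pi^\lambda$, $\bs a^\lambda$ are finite sums of rescaled elements of $\mathcal S$ times powers of $\lambda$. Outside any fixed neighborhood of $(0,0)$ they are thus $O(\lambda^{-\infty})$, with all derivatives.

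\underline{Step 3: Testing.} Let $\chi(x,t)$ be a smooth cut-off function for the cylinder, equal to $1$ near $(0,0)$. In \eqref{id} we use $\chi\Phi^\lambda$, with its velocity part replaced by $\curl(\chi\bs a^\lambda)$. All terms containing a derivative of $\chi$ are $O(\lambda^{-\infty})$. So are the terms with $\overline U$ and $\overline g$, because these functions are smooth.

Since the velocity part of $W$ is solenoidal, an integration by parts moves the derivative in $\nabla\pi^\lambda$ onto $\chi$. Hence, by \eqref{wkb}, the term with $W$ is $O(\lambda^{-J-1})$. By \eqref{rem}, the remainders contribute at most
\[
C\iint\rho^{2m-2}\big(|\Phi^\lambda|+|\nabla\Phi^\lambda|\big)\le C\lambda^{-(2m-2)}\,\lambda\,\lambda^{-2}=C\lambda^{-(2m-1)} .
\]
Finally, \eqref{mom} shows that the correctors $\Phi_j$ with $j\ge1$ contribute $O(\lambda^{-\mu-1})$ to the left-hand side. Thus
\[
|I_\lambda(U_0)|\le C\big(\lambda^{-(2m-1)}+\lambda^{-\mu-1}\big),
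\]
and the claim follows from $\mu<2m-1$.
\end{proof}

\subsection{Data violating the condition}

Since $\mu>1$ is not an integer, the lacunary series
\[
z(s)=\sum_{l=0}^\infty2^{-l\mu}\big(\cos(2^ls)-1\big)
\]
defines a bounded function in $C^\mu(\R)$ with $z(0)=z'(0)=0$. Write $e=(\bs e_u,e_k,e_\omega)$, so that $\bs e_u\perp\xi_0$. Let $z_1$ be a primitive of $z$. Let $\chi_1$ be a smooth cut-off function supported in the prescribed neighborhood and equal to $1$ near $0$. We define
\[
Z=\Big(\curl\big(\chi_1z_1(\xi_0\cdot x)\,\bs e_u\times\xi_0\big),\ \chi_1z(\xi_0\cdot x)e_k,\ \chi_1z(\xi_0\cdot x)e_\omega\Big).
\]
Then $Z\in C^\mu$, and $Z=z(\xi_0\cdot x)\,e$ near $0$. This gives (a).

Let $\lambda=2^n$. Among the frequencies $0$ and $\pm2^{l-n}\xi_0$, only $\xi_0$ lies in $\mathcal K$. As $\widehat\Phi_0(\xi_0,0)=e$, we obtain
\[
\lambda^\mu I_\lambda(Z)\to\tfrac12\qquad\text{for }\lambda=2^n\to\infty .
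\]
All the data $U_0+\eps Z$ have the same state at $0$, so Proposition \ref{prNec} applies to them with the same linear functional $I_\lambda$. If two different values of $\eps$ admitted a solution, subtraction would give $\lambda^\mu I_\lambda(Z)\to0$. This contradiction proves (b), and with it Theorem \ref{thS}.\qed

\appendix
\section{Appendix. Construction of the approximate solutions}\label{sA}

As in \cite{MN}, we combine a theorem on pseudo-monotone operators with comparison against spatially constant functions. Recall that $\mathcal T:V\to V^*$ is \emph{pseudo-monotone} if $U_j\rightharpoonup U$ and $\limsup\langle\mathcal TU_j,U_j-U\rangle\le0$ imply
\[
\langle\mathcal TU,U-W\rangle\le\liminf\langle\mathcal TU_j,U_j-W\rangle\qquad\text{for all }W\in V .
\]

\begin{theorem}[{\cite[Thm.\,8.9]{Rou}}]\label{thA}
Let $V$ be a separable reflexive Banach space, densely and continuously embedded in a Hilbert space $H$. Let $\mathcal T:V\to V^*$ be pseudo-monotone. Assume that there are $c,C>0$ with
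\[
\|\mathcal TU\|_{V^*}\le C(1+\|U\|_V),\qquad\langle\mathcal TU,U\rangle\ge c\|U\|_V^2-C .
\]
Then, for all $U_0\in H$ and $T>0$, the problem $U'+\mathcal TU=0$, $U(0)=U_0$ has a solution in $L^2(0,T;V)\cap H^1(0,T;V^*)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prApp}]
\underline{Step 1: Truncation.} Besides $\underline\omega$ we use the functions
\[
\overline\omega(t)=\omega^*e^{nt},\qquad\overline k(t)=ne^{nt},\qquad\underline k(t)=k_*e^{-\beta^*\overline\omega(n)t}.
\]
Choose $0<\delta<M$ such that all four take values in $[\delta,M]$ on $[0,n]$. Let $\hat k$ and $\hat\omega$ be the projections of $k$ and $\omega$ onto $[\delta,M]$. Let $\hat{\bs u}$ be the projection of $\bs u$ onto the ball of radius $1+\|\bs u_0\|_{L^2}$ in $L^2(\Omega)$, and put $\bs w=\varrho_n*\hat{\bs u}$. A hat on any other quantity means that the undifferentiated $k,\omega$ in it are replaced by $\hat k,\hat\omega$. Consider
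\begin{align*}
\partial_t\bs u+(\bs w\cdot\nabla)\bs u+\nabla p-\diver(2\nu\bs D+\hat{\bs\tau})&=\hat{\bs u}-\bs u,\\
\partial_tk+\bs w\cdot\nabla k-\diver(\hat A\nabla k)&=\hat k-k+\hat k(\hat P_n-\beta^*\hat\omega),\\
\partial_t\omega+\bs w\cdot\nabla\omega-\diver(\hat B\nabla\omega)&=\hat\omega-\omega+\hat\omega(\alpha\hat P_n-\hat\beta\hat\omega)+\hat h_n .
\end{align*}
This defines an operator $\mathcal T$ on $V=\{U\in H^1(\Omega;\R^5):\diver\bs u=0\}$. We let $H$ be the closure of $V$ in $L^2$.

\underline{Step 2: Existence.} The functions $\bs w$, $\hat{\bs\tau}$, $\hat A$, $\hat B$, $\hat P_n$, $\hat\beta$ and $\hat h_n$ are bounded independently of $U$. So $\mathcal T$ has linear growth. By dominated convergence it is continuous from $V$ to $V^*$. In $\langle\mathcal TU,U\rangle$ the convective terms vanish. The diffusion controls $\|\nabla U\|_{L^2}^2$, and the terms $U-\hat U$ give at least $\frac12\|U\|_{L^2}^2-C$. Hence $\mathcal T$ is coercive.

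Let $U_j\rightharpoonup U$ in $V$ with $\limsup\langle\mathcal TU_j,U_j-U\rangle\le0$. Then $U_j\to U$ in $L^2$. The lower-order terms are bounded in $L^2$, so their pairing with $U_j-U$ tends to zero. The flux $\mathcal F(U,\nabla U)$ satisfies $\mathcal F(U_j,\nabla U)\to\mathcal F(U,\nabla U)$ in $L^2$. By \eqref{tau},
\[
\nu\|\nabla(U_j-U)\|_{L^2}^2\le\int_\Omega\big(\mathcal F(U_j,\nabla U_j)-\mathcal F(U_j,\nabla U)\big):\nabla(U_j-U)\le o(1).
\]
Thus $U_j\to U$ in $V$, and continuity gives pseudo-monotonicity. Theorem \ref{thA} provides a solution on $[0,n]$ with datum $\{\bs u_0,k_{0,n},\omega_0\}$.

\underline{Step 3: The truncations are inactive.} Testing with $\bs u$ gives $\|\bs u(t)\|_{L^2}\le\|\bs u_0\|_{L^2}$, so $\hat{\bs u}=\bs u$.

On $\{\omega<\underline\omega\}$ we have $\omega\le\hat\omega\le\underline\omega$. There the right-hand side of the third equation is at least $-\beta_0\underline\omega^2=\underline\omega'$. Testing with $(\underline\omega-\omega)^+$ gives $\omega\ge\underline\omega$.

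On $\{\omega>\overline\omega\}$ the same right-hand side is at most $n\omega+C_n|\nabla\omega|$, since $\hat h_n\le\sigma_dn|\nabla\omega|/\delta$. For $y=(\omega-\overline\omega)^+$ we get
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|y\|_{L^2}^2+\nu\|\nabla y\|_{L^2}^2\le n\|y\|_{L^2}^2+C_n\|\nabla y\|_{L^2}\|y\|_{L^2},
\]
and Gronwall's lemma gives $y=0$.

Finally, the right-hand side of the second equation is at most $nk$ on $\{k>\overline k\}$. It is at least $-\beta^*\overline\omega(n)\underline k=\underline k'$ on $\{k<\underline k\}$. The same two tests give $\underline k\le k\le\overline k$. Hence $\hat k=k$ and $\hat\omega=\omega$.
\end{proof}

\end{document}
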